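\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\def\rr{\mathbb{R}}
\def\cgk{C_{GK}}

\title[Asymptotics for a nonlocal Burgers equation]{A short proof of the long-time asymptotics for a nonlocal convection diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of L.~I.~Ignat and T.~I.~Ignat, which states that the solutions of a nonlocal Burgers equation approach the source-type solution of the viscous Burgers equation. The Hopf--Cole transform, applied directly to the nonlocal equation, reduces the problem to the central limit theorem. No compactness criterion, comparison principle or uniqueness theorem for the limit equation is needed. The proof allows a wider range of initial data and does not require the diffusion kernel to be positive near the origin.
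\end{abstract}

\maketitle

\textit{Mathematics Subject Classification 2020}: 35B40, 45M05, 45G10.

\textit{Key words}: nonlocal Burgers equation, asymptotic behavior, Hopf--Cole transform, Fourier splitting.

\section{Introduction}

This note is concerned with the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{array}{rl}
u_t(t,x)&=\displaystyle\int_{\rr}K(x-y)(u(t,y)-u(t,x))\,dy\\[8pt]
&\qquad\displaystyle+\int_{\rr}G(x-y)\Big(\frac{u(t,x)+u(t,y)}2\Big)^2dy,\quad t>0,\ x\in\rr,\\[10pt]
u(0)&=\varphi,
\end{array}
\right.
\end{equation}
which comes from the peridynamic model of advection of Du, Kamm, Lehoucq and Parks \cite{DKLP}. Throughout, $K\ge0$ is even, $G$ is odd, and for some constant $\cgk>0$
\begin{equation}\label{hyp}
\int_\rr K(z)\,dz=1,\qquad \int_\rr z^2K(z)\,dz<\infty,\qquad |G|\le \cgk K .
\end{equation}
We write $\|\cdot\|_p$ for the norm of $L^p(\rr)$. The initial datum may change sign, and satisfies
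\begin{equation}\label{data}
\varphi\in L^1(\rr)\cap L^\infty(\rr),\qquad \|\varphi\|_\infty<1/\cgk .
\end{equation}

The long-time behavior of \eqref{eq} was determined by Ignat and Ignat \cite{II}, whose proof is the only one we know of. They first obtain the decay of the solutions from a comparison principle, some polynomial inequalities and the method of \cite{IR}. They then rescale, bound the time derivatives in $H^{-1}$, and extract a convergent subsequence by the nonlocal Aubin--Lions theorem of \cite{IIS}. Finally they pass to the limit in the equation and in the initial condition, and identify the limit through parabolic regularity and a uniqueness theorem for measure data.

We give a direct proof, starting from the equation. It includes the following two preliminary results, which correspond to \cite[Theorems 1.1 and 1.2]{II}.

\begin{theorem}\label{global}
Under \eqref{hyp} and \eqref{data}, problem \eqref{eq} has a unique global solution $u\in C^1([0,\infty),L^1(\rr)\cap L^\infty(\rr))$. It satisfies $\|u(t)\|_1\le\|\varphi\|_1$ and $\|u(t)\|_\infty\le\|\varphi\|_\infty$.
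\end{theorem}

\begin{theorem}\label{decay}
For every $1\le p<\infty$ this solution satisfies
\begin{equation}\label{decay.p}
\|u(t)\|_p\le C(p,K,G,\varphi)\,(1+t)^{-\frac12(1-\frac1p)},\qquad t\ge0.
\end{equation}
\end{theorem}

The asymptotic profile is determined by the three numbers
\[
A=\frac12\int_\rr z^2K(z)\,dz>0,\qquad B=\int_\rr zG(z)\,dz,\qquad m=\int_\rr\varphi(x)\,dx .
\]

\begin{theorem}\label{asimp}
Under \eqref{hyp} and \eqref{data},
\begin{equation}\label{lim}
\lim_{t\to\infty}t^{\frac12(1-\frac1p)}\|u(t)-U(t)\|_p=0,\qquad 1\le p<\infty,
\end{equation}
where $U$ is the source-type solution of
\begin{equation}\label{burgers}
U_t=AU_{xx}-\frac B2(U^2)_x,\qquad U(0)=m\delta_0 .
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.3]{II}, where it is assumed in addition that $K$ is positive near the origin and that $\|\varphi\|_\infty\le1/(2\cgk)$.

Let us recall the formula for $U$ given by the transform of Hopf \cite{Hopf} and Cole \cite{Cole}. Put
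\[
h(s)=\int_0^se^{-Br/(2A)}\,dr,\qquad
\Gamma(x)=\frac1{\sqrt{4\pi A}}\int_{-\infty}^xe^{-y^2/(4A)}\,dy,\qquad
V=h^{-1}\big(h(m)\Gamma\big).
\]
The function $h$ is strictly increasing, $V$ takes its values between $0$ and $m$, and
\begin{equation}\label{ode}
Bh'+2Ah''=0 .
\end{equation}
Then
\begin{equation}\label{profile}
U(t,x)=t^{-1/2}f_m(x/\sqrt t),\qquad f_m=V'=h(m)\,e^{BV/(2A)}\,\Gamma' .
\end{equation}
Indeed, if $Z(t,x)=V(x/\sqrt t)$, then $h(Z)_t=Ah(Z)_{xx}$, which by \eqref{ode} means that $Z_t=AZ_{xx}-\frac B2Z_x^2$. Since $f_m$ has Gaussian decay and mass $m$, the function $U=Z_x$ solves \eqref{burgers}.

Our proof applies the same transform to $u$. By \eqref{ode}, the function $h(\int_{-\infty}^xu)$ solves the linear equation $w_t=K*w-w$ up to a remainder, which the $L^2$ energy estimate shows to be negligible. The central limit theorem then gives the weak convergence of $\sqrt t\,u(t,\sqrt t\,\cdot)$ to $f_m$. The inequality that proves Theorem \ref{decay}, used once more, shows that the $L^2$ norms converge as well, so the convergence is strong.

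These ingredients have precedents. The Hopf--Cole transform with a remainder has been used for the Korteweg--de Vries--Burgers equation by Hayashi and Naumkin \cite{HN} (see also \cite{KR}), and G\"artner \cite{Gartner} introduced a microscopic version for exclusion processes. Fourier splitting, with its iteration over $p=2^j$, is due to Schonbek \cite{S80,S86} and was applied to nonlocal convection diffusion in \cite{IR}. Absorbing the convective term into the dissipation, and estimating the tails with a cut-off function, are taken from \cite{II}. Our computation of the absorption follows the comparison with an entropy conservative flux that is familiar for difference schemes \cite{Tadmor}. The passage from weak to strong convergence through an energy balance is also a known device, see for instance \cite{Ball}.

Section \ref{well} contains the proofs of Theorems \ref{global} and \ref{decay}, and Section \ref{expansion} that of Theorem \ref{asimp}.

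\section{Global existence and decay estimates}\label{well}

We omit the time variable when possible, and integrals without limits are taken over $\rr$. With the unitary Fourier transform, set
\[
Lg=K*g-g,\qquad D(g)=\int\min\{\xi^2,1\}\,|\hat g(\xi)|^2d\xi,\qquad a(\xi)=\int K(z)(1-\cos z\xi)\,dz .
\]
The function $a$ is continuous, is positive for $\xi\ne0$, and tends to $1$ at infinity. By dominated convergence, $a(\xi)/\xi^2\to A$ as $\xi\to0$. Hence $a(\xi)\ge c_K\min\{\xi^2,1\}$ for some $c_K>0$. Also $|e^{iy\xi}-1|\le(2+|y|)\min\{|\xi|,1\}$. For real $g\in L^2(\rr)$, Plancherel's theorem therefore gives
\begin{gather}
\iint K(x-y)(g(y)-g(x))^2dxdy=2\int a\,|\hat g|^2d\xi\ge2c_KD(g),\label{coercive}\\
\|g(\cdot+y)-g\|_2\le(2+|y|)\,D(g)^{1/2}.\label{translate}
\end{gather}

All the a priori estimates come from the following lemma.

\begin{lemma}\label{apriori}
Let $u\in C^1([0,T],L^1(\rr)\cap L^\infty(\rr))$ solve \eqref{eq}, with $\|u(t)\|_\infty\le M<1/\cgk$ on $[0,T]$, and put $\kappa=2c_K(1-\cgk M)$. Then, on $[0,T]$,
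\begin{equation}\label{energy}
\frac d{dt}\|u^k\|_2^2\le-\kappa D(u^k),\qquad k=1,2,\dots
\end{equation}
Moreover, if $\psi\ge0$ is smooth and $\psi,\psi',\psi''$ are bounded, then
\begin{equation}\label{kato}
\int|u(t)|\psi\le\int|\varphi|\psi+\int_0^t\Big(A\|\psi''\|_\infty\|u(s)\|_1+\|zG\|_1\|\psi'\|_\infty\|u(s)\|_2^2\Big)ds .
\end{equation}
\end{lemma}

\begin{proof}
With $\mu=(u(x)+u(y))/2$, the equation reads $u_t(x)=\int F(x,y)\,dy$, where
\[
F(x,y)=K(x-y)(u(y)-u(x))+G(x-y)\mu^2=-F(y,x).
\]
Let $\eta(s)=s^{2k}$ and $q(s)=\int_0^sr^2\eta''(r)\,dr$. Since $q(u)\in L^1(\rr)$ and $\int G=0$, we have $\iint G(x-y)[q(u(y))-q(u(x))]\,dxdy=0$. Consequently
\begin{align*}
\frac d{dt}\int\eta(u)&=-\frac12\iint F(x,y)\big[\eta'(u(y))-\eta'(u(x))\big]dxdy\\
&=-\frac12\iint\int_{u(x)}^{u(y)}\eta''(s)\Big[K(x-y)(u(y)-u(x))+G(x-y)(\mu^2-s^2)\Big]ds\,dxdy .
\end{align*}
For $s$ between $u(x)$ and $u(y)$ we have $|\mu^2-s^2|\le2M|\mu-s|\le M|u(y)-u(x)|$. In absolute value, the second term in the last bracket is thus at most $\cgk M$ times the first. Using $\eta''(s)\ge2(ks^{k-1})^2$ and then the Cauchy--Schwarz inequality in $s$, we get
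\begin{align*}
\frac d{dt}\int\eta(u)&\le-(1-\cgk M)\iint K(x-y)(u(y)-u(x))\int_{u(x)}^{u(y)}(ks^{k-1})^2ds\,dxdy\\
&\le-(1-\cgk M)\iint K(x-y)\big(u^k(y)-u^k(x)\big)^2dxdy .
\end{align*}
Now \eqref{energy} follows from \eqref{coercive}.

To prove \eqref{kato}, write
\[
F(x,y)=\Lambda(x,y)u(y)-\Lambda(y,x)u(x),\qquad\Lambda(x,y)=K(x-y)+\tfrac12G(x-y)\mu\ge0 .
\]
For almost every $x$ the function $u(\cdot,x)$ is absolutely continuous, and for almost every $t$
\[
\partial_t|u(x)|=\sgn(u(x))\,u_t(x)\le\int\big(\Lambda(x,y)|u(y)|-\Lambda(y,x)|u(x)|\big)dy .
\]
We multiply by $\psi(x)$, integrate, and exchange $x$ and $y$ in the last term:
\begin{align*}
\frac d{dt}\int|u|\psi&\le\iint\Lambda(x,y)|u(y)|(\psi(x)-\psi(y))\,dxdy\\
&\le\int|u|\,L\psi+\|\psi'\|_\infty\iint|x-y|\,|G(x-y)|\,|\mu|\,|u(y)|\,dxdy .
\end{align*}
Since $K$ is even, Taylor's formula gives $|L\psi|\le A\|\psi''\|_\infty$. The last double integral is at most $\|zG\|_1\|u\|_2^2$ by the Cauchy--Schwarz inequality. Integration in time gives \eqref{kato}.
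\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The right hand side of \eqref{eq} equals $Lu+\frac14G*u^2+\frac12u\,(G*u)$, which is Lipschitz on bounded subsets of $X=L^1(\rr)\cap L^\infty(\rr)$. By Picard's theorem there is a unique maximal $C^1$ solution with values in $X$, and it is global if it stays bounded in $X$.

Fix $M$ with $\|\varphi\|_\infty<M<1/\cgk$. As long as $\|u\|_\infty\le M$, \eqref{energy} gives $\|u(t)\|_{2k}\le\|\varphi\|_{2k}$, and letting $k\to\infty$ we get $\|u(t)\|_\infty\le\|\varphi\|_\infty$. By continuity $\|u(t)\|_\infty$ never reaches $M$, so Lemma \ref{apriori} applies on the whole interval of existence. Finally, \eqref{kato} with $\psi=1$ gives $\|u(t)\|_1\le\|\varphi\|_1$.
\end{proof}

From now on $u$ is this solution, $M$ and $\kappa$ are fixed, and $C$ denotes constants that may depend on $K$, $G$ and $\varphi$. The next lemma is the Fourier splitting argument. We keep track of its constant, because we shall need later that it tends to $1$ as $N\to\infty$.

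\begin{lemma}\label{splitting}
For every integer $k\ge1$ and all $N>\alpha>0$,
\[
\limsup_{t\to\infty}t^\alpha\|u^k(t)\|_2^2\le\frac N{N-\alpha}\,\limsup_{t\to\infty}t^\alpha\int_{\kappa t\xi^2\le N}|\widehat{u^k}(t,\xi)|^2d\xi .
\]
\end{lemma}

\begin{proof}
Let $E(t)=\|u^k(t)\|_2^2$ and let $\ell(t)$ be the integral on the right. For $t\ge N/\kappa$ we have $\kappa\min\{\xi^2,1\}\ge N/t$ outside the domain of that integral. So \eqref{energy} gives $E'\le-\frac Nt(E-\ell)$, that is, $(t^NE)'\le Nt^{N-1}\ell$. If $\ell(t)\le\gamma t^{-\alpha}$ for all $t\ge t_0\ge N/\kappa$, it follows that
\[
t^\alpha E(t)\le t^{\alpha-N}t_0^NE(t_0)+\frac{N\gamma}{N-\alpha},\qquad t\ge t_0,
\]
and the first term on the right tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
The case $p=1$ is in Theorem \ref{global}. If \eqref{decay.p} holds for an integer $p=k$, then $|\widehat{u^k}|^2\le\|u\|_k^{2k}=O(t^{1-k})$. Lemma \ref{splitting} with $\alpha=k-\frac12$ and $N=k$ gives $\|u\|_{2k}^{2k}=O(t^{\frac12-k})$ as $t\to\infty$. Since $\|u\|_{2k}$ is bounded, this is \eqref{decay.p} for $p=2k$. Thus \eqref{decay.p} holds for all powers of two, and by interpolation for all $1\le p<\infty$.
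\end{proof}

\section{Asymptotic profile of the solutions}\label{expansion}

We now prove Theorem \ref{asimp}. Put $g_t(x)=\sqrt t\,u(t,\sqrt t\,x)$, where the subscript is a parameter. By \eqref{profile}, assertion \eqref{lim} says that $g_t\to f_m$ in $L^p(\rr)$ as $t\to\infty$.

\medskip
\textbf{Step I. The Hopf--Cole transform.} Let
\[
v(t,x)=\int_{-\infty}^xu(t,y)\,dy,\qquad w=h(v).
\]
Both functions are $C^1$ in time with values in the space $C_b(\rr)$ of bounded continuous functions, and $|v|\le\|\varphi\|_1$. For $z\in\rr$ set
\[
\mu_z(x)=\frac{u(x)+u(x+z)}2,\qquad P_z(x)=\int_0^1\mu_z^2\Big(x-\frac{\theta z}2\Big)d\theta,\qquad Q_z(x)=\int_0^1u(x+\theta z)\,d\theta .
\]
Equation \eqref{eq} reads $u_t=Lu-\int G(z)\mu_z^2\,dz$, and we integrate it over $(-\infty,x)$. Since $\mu_{-z}(y)=\mu_z(y-z)$, the quantity $\int_{-\infty}^{x-z/2}\mu_z^2(y)\,dy$ is even in $z$, so its integral against $G$ vanishes. What remains is
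\begin{equation}\label{eq.v}
v_t=Lv-\int G(z)\int_{x-z/2}^x\mu_z^2(y)\,dy\,dz=Lv-\frac12\int zG(z)P_z\,dz .
\end{equation}
On the other hand $v(x+z)-v(x)=zQ_z(x)$. As $v$ is bounded, Taylor's formula gives
\[
w(\cdot+z)-w=h'(v)\,zQ_z+\frac{z^2}2\big(h''(v)Q_z^2+S_z\big),\qquad|S_z|\le C|zQ_z|\,Q_z^2 .
\]
Integrating against $K$, we find
\begin{equation}\label{eq.Lw}
Lw=h'(v)Lv+\frac12\int z^2K(z)\big(h''(v)Q_z^2+S_z\big)dz .
\end{equation}
We multiply \eqref{eq.v} by $h'(v)$, subtract \eqref{eq.Lw}, and use that $(Bh'(v)+2Ah''(v))u^2=0$ by \eqref{ode}. The result is
\begin{equation}\label{eq.w}
w_t=Lw-R,
\end{equation}
where
\[
2R=h'(v)\int zG(z)(P_z-u^2)\,dz+h''(v)\int z^2K(z)(Q_z^2-u^2)\,dz+\int z^2K(z)S_z\,dz .
\]

\medskip
\textbf{Step II. Estimate of the remainder.}

\begin{lemma}\label{remainder}
We have $\displaystyle\lim_{t\to\infty}t^{-1/2}\int_0^t\|R(s)\|_1\,ds=0$.
\end{lemma}

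\begin{proof}
Let $\bar u$ be any average of translates $u(\cdot+y)$ with $|y|\le|z|$. Then $\|\bar u\|_2\le\|u\|_2$, and by \eqref{translate}
\[
\|\bar u^2-u^2\|_1\le2\|u\|_2\|\bar u-u\|_2\le2\|u\|_2\min\big\{2\|u\|_2,\ (2+|z|)D(u)^{1/2}\big\}.
\]
This applies to $\bar u=Q_z$ and to $\bar u=\mu_z(\cdot-\theta z/2)$, $0\le\theta\le1$. For $S_z$ we use $\|Q_z\|_2\le\|u\|_2$ and $|zQ_z|\le\min\{\|\varphi\|_1,|z|^{1/2}\|u\|_2\}$. Altogether,
\begin{multline*}
\|P_z-u^2\|_1+\|Q_z^2-u^2\|_1+\|S_z\|_1\\
\le C\min\Big\{\|u\|_2^2,\ (1+|z|)\big(\|u\|_2D(u)^{1/2}+\|u\|_2^3\big)\Big\}.
\end{multline*}
Now $\|u(s)\|_2\le Cs^{-1/4}$ by \eqref{decay.p}, and $\int_0^\infty D(u)\,ds\le\|\varphi\|_2^2/\kappa$ by \eqref{energy}. With the Cauchy--Schwarz inequality in time, this yields
\begin{equation}\label{integrals}
\int_0^t\|u\|_2^2\,ds\le Ct^{1/2},\qquad\int_0^t\big(\|u\|_2D(u)^{1/2}+\|u\|_2^3\big)ds\le Ct^{1/4}.
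\end{equation}
Since $h'(v)$ and $h''(v)$ are bounded and $|G|\le\cgk K$, we obtain
\[
t^{-1/2}\int_0^t\|R(s)\|_1\,ds\le C\int(|z|+z^2)K(z)\min\big\{1,(1+|z|)t^{-1/4}\big\}\,dz .
\]
The right hand side tends to zero by dominated convergence.
\end{proof}

\textbf{Step III. Weak convergence.} The operator $L$ is bounded on $C_b(\rr)$, and $e^{tL}$ is the convolution with the probability measure $\nu_t=e^{-t}\sum_{n\ge0}t^nK^{*n}/n!$, where $K^{*0}=\delta_0$. In particular it does not increase the $L^1$ norm. With $w_0=w(0)$, Duhamel's formula for \eqref{eq.w} and Lemma \ref{remainder} give
\begin{equation}\label{duhamel}
\int\big|w(t,\sqrt t\,x)-(\nu_t*w_0)(\sqrt t\,x)\big|\,dx\le t^{-1/2}\int_0^t\|R(s)\|_1\,ds\longrightarrow0 .
\end{equation}

Let $\sigma_t$ be the image of $\nu_t$ under $y\mapsto y/\sqrt t$. Its characteristic function is $e^{-ta(\xi/\sqrt t)}$, which tends to $e^{-A\xi^2}$. By L\'evy's continuity theorem, $\sigma_t((-\infty,x])\to\Gamma(x)$ for every $x$. The function $w_0$ is bounded, with limits $0$ at $-\infty$ and $h(m)$ at $+\infty$. Hence, for each $\varepsilon>0$, $w_0(\sqrt t\,(x-y))\to h(m)\mathbf 1_{\{y\le x\}}$ uniformly on $|y-x|\ge\varepsilon$. As $\Gamma$ is continuous, it follows that
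\[
(\nu_t*w_0)(\sqrt t\,x)=\int w_0\big(\sqrt t\,(x-y)\big)\,d\sigma_t(y)\longrightarrow h(m)\Gamma(x)=h(V(x)),
\]
pointwise and boundedly. Together with \eqref{duhamel}, this shows that $h(v(t,\sqrt t\,\cdot))\to h(V)$ in $L^1_{loc}(\rr)$. The values of $v$ and $V$ lie in $[-\|\varphi\|_1,\|\varphi\|_1]$, where $h'$ has a positive lower bound. So $v(t,\sqrt t\,\cdot)\to V$ in $L^1_{loc}(\rr)$, and differentiating in $x$ we obtain
\begin{equation}\label{weak}
g_t\to f_m\quad\text{in }\mathcal D'(\rr)\quad\text{as }t\to\infty .
\end{equation}

\medskip
\textbf{Step IV. Strong convergence.} Fix a smooth $\Psi:\rr\to[0,1]$ with $\Psi(x)=0$ for $|x|\le\frac12$ and $\Psi(x)=1$ for $|x|\ge1$. For fixed $t\ge1$ and $r>0$, apply \eqref{kato} with $\psi(x)=\Psi(x/(r\sqrt t))$. By the first estimate in \eqref{integrals},
\begin{equation}\label{tails}
\int_{|x|>r}|g_t|\,dx\le\int_{|x|>r/2}|\varphi|\,dx+C\Big(\frac1{r^2}+\frac1r\Big).
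\end{equation}
The tails of $g_t$ are thus uniformly small, and \eqref{weak} may be tested against $e^{-ix\xi}$. So $\widehat{g_t}(\xi)=\hat u(t,\xi/\sqrt t)$ converges to $\widehat{f_m}(\xi)$ for every $\xi$, while $|\widehat{g_t}|\le\|\varphi\|_1$. Since $\|g_t\|_2^2=t^{1/2}\|u(t)\|_2^2$, Lemma \ref{splitting} with $k=1$ and $\alpha=\frac12$, followed by dominated convergence, gives
\[
\limsup_{t\to\infty}\|g_t\|_2^2\le\frac N{N-\frac12}\,\limsup_{t\to\infty}\int_{\kappa\xi^2\le N}|\widehat{g_t}(\xi)|^2d\xi\le\frac N{N-\frac12}\,\|f_m\|_2^2 .
\]
Letting $N\to\infty$, we get $\limsup_{t\to\infty}\|g_t\|_2\le\|f_m\|_2$.

By Theorem \ref{decay} the family $g_t$ is bounded in every $L^p(\rr)$, $1\le p<\infty$. In particular \eqref{weak} holds weakly in $L^2(\rr)$, and therefore
\[
\limsup_{t\to\infty}\|g_t-f_m\|_2^2=\limsup_{t\to\infty}\|g_t\|_2^2-\|f_m\|_2^2\le0 .
\]
Convergence in $L^2(\rr)$ and \eqref{tails} imply convergence in $L^1(\rr)$. Interpolating with the bound in $L^{2p}(\rr)$, we conclude that $g_t\to f_m$ in $L^p(\rr)$ for all $1\le p<\infty$. This proves Theorem \ref{asimp}. \qed

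\end{document}
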